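\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\RM}{\mathrm{RM}}
\newcommand{\sym}{\mathrm{sym}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Scrambled Reed--Muller Codes Achieve the Capacity and the Dispersion of Finite-State Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the second-order coding rate of every indecomposable finite-state channel (FSC), with or without an input constraint. The largest code of length $N$ and block-error probability $\epsilon$ has log-size $NC+\sqrt{NV_\epsilon}\,\Phi^{-1}(\epsilon)+o(\sqrt N)$, where $C$ is the Shannon capacity. We then show that Reed--Muller (RM) codes attain this limit when their blocks are randomly scrambled and passed through a fixed shaper. Without the shaper, blocks of order $\log^4N$ bits suffice to attain the second-order rate of uniform inputs.

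The proof has three parts. We show that cutting the channel changes likelihoods very little. We deduce that the variance of the information density stabilizes across scales for all nearly optimal inputs, without any mixing assumption on them. Lastly, we show that scrambled RM codes perform like random codes.
\end{abstract}

\section{Introduction}

Pfister, Kashyap, Chamberland, and Reeves~\cite{PKCR} recently brought Reed--Muller (RM) codes to channels with memory. They apply an independent random affine map to each block of an RM codeword. For an injective indecomposable binary-input finite-state channel (FSC), they prove that the bit-error probability then vanishes below the symmetric capacity. Their open problems include block error, input shaping, input constraints, and larger alphabets.

Behind these problems lies a broader question: how close can such a scheme come to the best code of the same length? For memoryless channels, the benchmark is Strassen's normal approximation~\cite{Strassen}. For general FSCs, we know of no such benchmark. This paper establishes it and shows that scrambled RM codes meet it.

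The main obstacle is that the capacity of an FSC is a multi-letter limit. Its optimal input need not be Markov, and no rate of mixing is known for it in general, so the usual central limit theorems do not apply. One can force independence by cutting the transmission into blocks of length $\ell$. However, each cut has a cost, and a total cost of $o(\sqrt N)$ calls for $\ell\gg\sqrt N$. One must then explain why the variance per symbol converges for optimal inputs of growing length. We proceed as follows.

\vspace{1mm}
\noindent\emph{(i) Cutting the channel.}
A negligible amount of extra output noise makes all log-likelihoods Lipschitz in Hamming distance. Resetting the state, or changing one input, then changes them by only $O(\log N)$.

\vspace{1mm}
\noindent\emph{(ii) Optimality replaces mixing.}
We compare the information density of a block with the sum of those of its two halves. For a suitable reference output, the difference is essentially one-signed. Near-optimality of the input makes its mean small, and concentration then makes its variance small. These variances are summable over all dyadic scales.

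\vspace{1mm}
\noindent\emph{(iii) RM codes behave like random codes.}
An RM code has too few codewords on any proper subset of its blocks for these codewords to cause errors. After scrambling, the remaining competitors look like those of a random code.

\begin{thm}[Informal]
For every indecomposable FSC and every primitive input constraint, the best codes of length $N$ and block-error probability $\epsilon$ carry
\[
NC+\sqrt{NV_\epsilon}\,\Phi^{-1}(\epsilon)+o(\sqrt N)
\]
nats. If $C>0$, RM codes with block scrambling and shaping attain this value under maximum-likelihood (ML) decoding.
\end{thm}

\noindent
Precise statements appear as Theorems~\ref{thm:disp} and~\ref{thm:main}. Theorem~\ref{thm:short} treats the unshaped scheme of~\cite{PKCR}. The block maps are essential to our RM results, and we give no efficient decoder.

\section{Brief History of Second-Order Rates and RM Codes on FSCs}
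\label{sec:history}

The coding theorem for indecomposable FSCs is due to Blackwell, Breiman, and Thomasian~\cite{BBT} and was developed further by Gallager~\cite{Gallager}. Strassen~\cite{Strassen} found the second-order term for discrete memoryless channels (DMCs). Hayashi~\cite{Hayashi} and Polyanskiy, Poor, and Verd\'u~\cite{PPV} refined and extended his result.

With memory, second-order rates are known in cases where the optimal input is simple. These include the Gilbert--Elliott channel~\cite{PPVGE}, additive and conditionally additive Markov noise~\cite{Hayashi,HW}, and channels whose state is known at both ends~\cite{TT}. Limit theorems for hidden Markov models~\cite{Han} describe a fixed Markov input, but give no converse over all codes.

RM codes achieve the capacity of erasure channels~\cite{KKMPSU} and of binary memoryless symmetric channels~\cite{RP,AS}. Their scaling behavior was studied in~\cite{HKOPU}. Constrained subcodes of RM codes were considered in~\cite{RK}, at rates below capacity.

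Several of our tools are classical. The shaper is Gallager's mapping~\cite[Sec.~6.2]{Gallager}. Bounding a randomly scrambled outer code by the supports of its codewords follows Thommesen~\cite{Thommesen}. Lemma~\ref{lem:rm} is a convenient form of known rank bounds~\cite{Wei,KS}. Lemma~\ref{lem:conc} uses the standard martingale method for Markov chains~\cite{KR}. The main new step is the comparison of scales in Lemma~\ref{lem:scales}.

\subsection{Organization}

Section~\ref{sec:background} fixes notation. Section~\ref{sec:disp} gives the second-order rate of FSCs, and Section~\ref{sec:rm} shows that scrambled RM codes attain it. Section~\ref{sec:conclusion} lists open problems. All proofs are in the appendices.

\section{Background}
\label{sec:background}

\subsection{Preliminaries}

Logarithms are natural, $d_H$ is Hamming distance, and $\Phi$ is the distribution function of a standard normal variable $G$. An integer is \emph{dyadic} if it is a power of two. The letter $K$ denotes constants that depend only on the channel and the constraint. Its value may change from line to line.

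A positive distribution $\mu$ on $\cY^\ell$ is \emph{$\lambda$-regular} if $\log\mu$ is $\lambda$-Lipschitz for $d_H$. Mixtures and products of $\lambda$-regular distributions are $\lambda$-regular.

For a channel $W$ and an input law $P$ with output law $Q_P$, the \emph{information density} is $\iota_P=\log\frac{W(Y|X)}{Q_P(Y)}$, and $I(P)=\E\iota_P$. We use two standard bounds~\cite{VH,HN,PPV}. First, if $X$ is uniform on a code of size $M$ with average error probability $\epsilon$, then for every $Q$ and $t>0$,
\begin{equation}\label{eq:vh}
\epsilon\ge \Pr\Big(\log\frac{W(Y|X)}{Q(Y)}\le\log M-t\Big)-e^{-t}.
\end{equation}
Second, for every $P$, some code of size $M$ in the support of $P$ satisfies
\begin{equation}\label{eq:shannon}
\epsilon\le\Pr(\iota_P\le\log M+t)+e^{-t}.
\end{equation}

We also use Lyapunov's theorem in the following form. Suppose that $S_N$ is a sum of independent centered variables whose third absolute moments add up to $o(N^{3/2})$. If $\Var(S_N)/N\to V$, then $S_N/\sqrt N\Rightarrow\sqrt V G$. For $V=0$, this is Chebyshev's inequality.

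\subsection{Finite-State Channels and Input Constraints}

An FSC has finite alphabets $\cX,\cY$, a finite state set, and a kernel $P(y,s'|x,s)$. We assume that it is \emph{indecomposable}. By~\cite[Thm.~4.6.3]{Gallager}, this means that there is an $L_0$ with the following property: for each input word of length $L_0$, some state is reached with positive probability from every initial state.

\begin{defn}
A \emph{primitive constraint} is a strongly connected, aperiodic, finite directed graph whose edges are labeled by $\cX$. The label sequences of its paths of length $\ell$ form the set $\cA_\ell$. Let $M^*(N,\epsilon)$ be the largest size of a code in $\cA_N$ whose average block-error probability is at most $\epsilon$.
\end{defn}

A graph with one vertex gives unconstrained inputs. In general, there is a $\kappa$ such that any two vertices are joined by a path of length exactly $\kappa$. Fix a vertex, and call a word \emph{closed} if it labels a path from this vertex to itself. Concatenations of closed words are closed. Fix a dyadic $\ell_*\ge2\kappa$. Any word in $\cA_\ell$ with $\ell\ge\ell_*$ can be made closed by changing at most $2\kappa$ symbols.

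\begin{defn}
Fix a state $s_*$. For $\ell\ge2$, the \emph{smoothed channel} $W_\ell(y|x)$ runs the FSC for $\ell$ steps from $s_*$. It then replaces each output, independently with probability $\ell^{-2}$, by a uniform symbol. A \emph{cut version} of length $N$ is a product of smoothed channels on consecutive blocks that partition the $N$ positions.
\end{defn}

Each $W_\ell(\cdot|x)$ is $\lambda_\ell$-regular, where $\lambda_\ell=\log(|\cY|\ell^2)$. Smoothing changes error probabilities by at most $1/N$, so we may analyze codes of length $N$ on $W_N$. When $W_N$ stands for the whole transmission, we start it in the true initial state $s_0$. The next section's estimates hold for arbitrary initial states.

\subsection{Reed--Muller Codes}

The code $\RM(r,m)$ consists of the evaluations on $\F_2^m$ of all binary polynomials of degree at most $r$. We need only one property of it.

\begin{lem}\label{lem:rm}
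Let $\RM(r,m)$ have rate $R$. Its subcode supported on any set of $\alpha2^m$ coordinates has dimension at most
\[
2^m\Big(\alpha R-\frac{R(1-R)\alpha(1-\alpha)}{2m}\Big).
\]
\end{lem}
\begin{proof}
See Appendix~\ref{app:rm}.
\end{proof}

\section{Dispersion via Cutting}
\label{sec:disp}

\subsection{Two Estimates for Smoothed Channels}

\begin{lem}\label{lem:cut}
Let $W,W'$ be cut versions of length $N$, with jointly distributed inputs $X,X'$. Suppose that $d_H(X,X')$ plus the numbers of blocks of $W$ and $W'$ is at most $a$. Then the outputs $Y,Y'$ can be coupled so that, for all $t\ge0$,
\begin{equation}\label{eq:cut1}
\Pr\big(d_H(Y,Y')>K(a+t)\big)\le e^{-t}.
\end{equation}
Moreover, let $\mu,\mu'$ be the conditional laws of $Y,Y'$ given any one function of $(X,X')$. Then
\begin{equation}\label{eq:cut2}
\Pr\Big(\Big|\log\frac{\mu(Y)}{\mu'(Y')}\Big|>K\lambda_N(a+t)\Big)\le3e^{-t}.
\end{equation}
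In particular, the information densities of $X$ on $W$ and of $X'$ on $W'$ differ by at most $Ka\log N$ in $L^2$.
\end{lem}

\begin{lem}\label{lem:conc}
Let $Y\sim W_\ell(\cdot|x)$, and let $F=F(Y)$ be $2\lambda_\ell$-Lipschitz. Then
\begin{gather}
\Pr(|F-\E F|>u)\le2e^{-u^2/(K\ell\log^2\ell)},\label{eq:conc}\\
\Var F\le K\sqrt\ell\,(\log^2\ell)\,\E|F|+K.\label{eq:var}
\end{gather}
\end{lem}
\begin{proof}
Both lemmas are proved in Appendix~\ref{app:cut}.
\end{proof}

\subsection{The Second-Order Rate}

\begin{defn}
Let $\ell\ge\ell_*$ be dyadic. For input laws $P$ on $\cA_\ell$ and the channel $W_\ell$, put
\begin{gather*}
C_\ell=\max_PI(P),\qquad U(P)=\frac1\ell\,\E\Var(\iota_P\,|\,X),\\
\cP_\ell=\{P: I(P)\ge C_\ell-\log^2\ell\}.
\end{gather*}
Let $V_\ell^-$ and $V_\ell^+$ be the minimum and maximum of $U$ on $\cP_\ell$.
\end{defn}

\begin{thm}[Dispersion of FSCs]\label{thm:disp}
Consider an indecomposable FSC with a primitive constraint. The limits $C=\lim C_\ell/\ell$ and $V^\pm=\lim V_\ell^\pm$ along dyadic $\ell$ exist and are finite. Put $V_\epsilon=V^-$ for $\epsilon<1/2$ and $V_\epsilon=V^+$ otherwise. For every initial state and every $\epsilon\in(0,1)$,
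\[
\log M^*(N,\epsilon)=NC+\sqrt{NV_\epsilon}\,\Phi^{-1}(\epsilon)+o(\sqrt N).
\]
\end{thm}
\begin{proof}
See Appendix~\ref{app:disp}.
\end{proof}

The proof uses reference outputs that are linked across scales. Let $Q_\ell^*$ be the capacity-achieving output of $W_\ell$ on $\cA_\ell$. It satisfies $D(W_\ell(\cdot|x)\|Q^*_\ell)\le C_\ell$ for all $x\in\cA_\ell$. Define
\begin{equation}\label{eq:ref}
Q_{\ell_*}=Q^*_{\ell_*},\qquad Q_{2\ell}=\tfrac12Q^*_{2\ell}+\tfrac12\,Q_\ell\otimes Q_\ell .
\end{equation}
Each $Q_\ell$ is $\lambda_\ell$-regular. Let $d_\ell(x)$ and $v_\ell(x)$ be the mean and variance of $\log\frac{W_\ell(Y|x)}{Q_\ell(Y)}$ for $Y\sim W_\ell(\cdot|x)$. Then
\begin{equation}\label{eq:dmax}
d_\ell(x)\le C_\ell+\log2\qquad(x\in\cA_\ell).
\end{equation}
For dyadic $\ell\le L$ and a law $P$ on $\cA_L$, let $P^\ell$ be the law of a uniformly chosen one of the $L/\ell$ aligned sub-blocks of length $\ell$.

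\begin{lem}\label{lem:scales}
Let $\ell_*\le\ell\le L$ be dyadic, and let $P$ be a law on $\cA_L$.
\begin{enumerate}
\item[(a)] The limit $C$ exists, and $|C_\ell-\ell C|\le K\log\ell$.
\item[(b)] If $Q'$ is the output law of $P^\ell$ on $W_\ell$, then
\[
\frac1L\E_PD\big(W_L(\cdot|X)\big\|Q'^{\otimes L/\ell}\big)\le\frac{I(P^\ell)+K\log\ell}{\ell}.
\]
\item[(c)] With $\Gamma=\max\{0,LC-\E_Pd_L\}$,
\[
\bigg|\sqrt{\frac{\E_Pv_L}L}-\sqrt{\frac{\E_{P^\ell}v_\ell}\ell}\bigg|
\le\frac K{\ell^{1/5}}+\frac{K\sqrt\Gamma\log L}{L^{1/4}}.
\]
\item[(d)] If $P\in\cP_L$, then $\Gamma\le K\log^2L$, and
\begin{gather*}
\big|\sqrt{U(P)}-\sqrt{\E_Pv_L/L}\big|\le KL^{-1/5},\\
\E\big|\E[\iota_P|X]-LC\big|\le K\log^2L.
\end{gather*}
\end{enumerate}
\end{lem}
\begin{proof}
See Appendix~\ref{app:scales}.
\end{proof}

Part (c) is the key step. It says that the variance of any nearly optimal input is determined by its short marginals, whatever its long-range dependence may be.

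\begin{lem}\label{lem:input}
The limits $V^\pm$ exist and are finite. Let $V\in\{V^-,V^+\}$. For every large integer $\ell$, there is a law $P^\star_\ell$ on closed words of length $\ell$ whose information density on $W_\ell$ is distributed as $\ell C+\xi+\eta$, where:
\begin{enumerate}
\item[(a)] $\xi$ is a sum of independent centered variables whose third absolute moments add up to at most $K\ell^{4/3}\log^3\ell$;
\item[(b)] $\Var\xi=\ell(V+o(1))$ and $\E|\eta|\le K\ell^{1/3}\log^2\ell$.
\end{enumerate}
The same holds for every law within total-variation distance $e^{-\sqrt\ell}$ of $P^\star_\ell$.
\end{lem}
\begin{proof}
See Appendix~\ref{app:input}.
\end{proof}

\section{RM Codes on FSCs via Block Scrambling}
\label{sec:rm}

\subsection{Comparison with Random Coding}

\begin{defn}
Split a codeword of $\cC=\RM(r,m)$ into $n$ consecutive blocks $c_j\in\F_2^b$, so that $nb=2^m$. A \emph{shaper} is a map $f$ from $\F_2^b$ to the closed words of length $\ell$. The \emph{scrambled code} has length $N=n\ell$ and transmits
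\[
X_j=f(M_jc_j+z_j),\qquad j=1,\ldots,n.
\]
The invertible matrices $M_j$ and the vectors $z_j$ are uniform, independent, and known to the receiver. Let $P_e$ be the ML block-error probability, averaged over the message and the scramblers.
\end{defn}

Every transmitted word obeys the constraint. When $f$ is the identity, this is the encoder of~\cite{PKCR}.

Let $P$ be the image under $f$ of the uniform law. Write $\iota$ for the information density of $P$ on $W_\ell$, and $i$ for that of $P^{\otimes n}$ on $W_N$. With $R$ the rate of $\cC$, put
\[
k=\log|\cC|,\qquad \beta=\frac{R(1-R)\,b}{48m}.
\]

\begin{thm}\label{thm:transfer}
Let $m\to\infty$, with $R$ in a compact subset of $(0,1)$, $b\ge m^4$, and $\log N=\Theta(m)$. Then $P_e\ge\Pr(i\le k-\log N)-o(1)$. If also
\begin{equation}\label{eq:hyp}
\E\iota\ge k/n-\beta,\qquad n\,\Pr(|\iota-\E\iota|>\beta)\to0,
\end{equation}
then $P_e\le\Pr(i\le k+\log N)+o(1)$.
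\end{thm}
\begin{proof}
See Appendix~\ref{app:transfer}.
\end{proof}

\subsection{Main Result}

\begin{thm}[Scrambled RM codes achieve $C$ and $V_\epsilon$]\label{thm:main}
Consider an indecomposable FSC with a primitive constraint and $C>0$. Fix $V\in\{V^-,V^+\}$ and $\tau\in\mathbb R$, not both zero. Let $\cC_m=\RM(r_m,m)$ have rates tending to $R\in(0,C/\log|\cX|)$, and take $n=2^{\lfloor m/5\rfloor}$. Then there are shapers such that
\begin{gather*}
\log|\cC_m|=NC+\tau\sqrt N+O(N^{1/5}),\\
P_e\to\Pr(\sqrt VG\le\tau).
\end{gather*}
\end{thm}

If $V_\epsilon>0$, the choice $V=V_\epsilon$ and $\tau=\sqrt{V_\epsilon}\,\Phi^{-1}(\epsilon)$ gives $P_e\to\epsilon$ and $\log|\cC_m|=\log M^*(N,\epsilon)+o(\sqrt N)$. If $V_\epsilon=0$, every $\tau<0$ gives $P_e\to0$. In both cases, no code is better to second order.

The blocks in Theorem~\ref{thm:main} are long because the shaper must reproduce the memory of an optimal input. Uniform inputs need only short blocks.

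\begin{thm}[Uniform inputs]\label{thm:short}
Consider an unconstrained indecomposable FSC with $\cX=\F_2$. Let $\iota_\ell$ be the information density of the uniform input on $W_\ell$. The limits $C_\sym=\lim\E\iota_\ell/\ell$ and $V_\sym=\lim\Var(\iota_\ell)/\ell$ exist along dyadic $\ell$.

Let $\cC_m=\RM(r_m,m)$ have rates in a compact subset of $(0,1)$. Take $f$ to be the identity, so that $N=2^m$, and let $b\ge m^4$. Suppose that
\[
(\log|\cC_m|-NC_\sym)/\sqrt N\to\tau\in[-\infty,\infty],
\]
where $\tau$ and $V_\sym$ are not both zero. Then
\[
P_e\to\Pr(\sqrt{V_\sym}\,G\le\tau).
\]
\end{thm}
\begin{proof}
Both theorems are proved in Appendix~\ref{app:main}.
\end{proof}

Thus the block-error probability of the encoder of~\cite{PKCR} vanishes whenever the gap to the symmetric capacity is $\omega(N^{-1/2})$. No injectivity assumption is needed. On the binary symmetric channel (BSC), this scheme has the optimal dispersion.

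\begin{rem}\label{rem:lpn}
On the BSC, decoding this scheme is at least as hard as learning parity with noise (LPN), provided that $b\le2^r$. Indeed, $(s,\ldots,s)$ is then a codeword for every $s\in\F_2^b$. Take LPN samples with secret $s$, group them $b$ at a time, and keep the groups whose matrix $M_j$ is invertible. This yields $M_js+e_j$, where $e_j$ is BSC noise. Adding $M_jc_j+z_j$, for a uniform codeword $c$ and uniform $z_j$, gives a correctly distributed channel output. Decoding it reveals $s$.

For $b=\Theta(m^4)$, a decoder with running time polynomial in $N$ would therefore solve LPN in time $2^{O(b^{1/4})}$. The best known algorithms take time $2^{O(b/\log b)}$~\cite{BKW}.
\end{rem}

\section{Conclusion and Open Problems}
\label{sec:conclusion}

Strassen's normal approximation extends to all indecomposable FSCs, and scrambled RM codes attain it. The extension rests on one observation: near-optimality of an input limits the dependence between the halves of a block, at every scale.

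Several questions remain open.
\begin{itemize}
\item \emph{Computing the dispersion.} Our formula for $V^\pm$ is multi-letter, and Appendix~\ref{app:input} bounds its convergence from one side only. Is there a two-sided rate?
\item \emph{Short, explicit shapers.} The shaper in Theorem~\ref{thm:main} acts on about $N^{4/5}$ bits and is obtained by optimization. Can a shaper of polylogarithmic size attain the dispersion?
\item \emph{Removing the scrambler.} Our union bound uses the randomness of the scrambler. It says nothing about the second-order performance of plain RM codes.
\item \emph{Efficient decoding.} Remark~\ref{rem:lpn} suggests that an efficient scheme needs shorter blocks or structured scramblers.
\end{itemize}

\appendices

\section{Proof of Lemma~\ref{lem:rm}}
\label{app:rm}

The subcode has dimension $2^mR-\rho$, where $\rho$ is the rank of the code on the complement $S$ of the given set. Order the monomials $x^T$, $T\subseteq\{1,\ldots,m\}$, by degree and then lexicographically. Let $\cD$ consist of those $T$ for which $x^T|_S$ is not a linear combination of earlier monomials. Then $|\cD|=|S|=(1-\alpha)2^m$, and $\rho$ counts the $T\in\cD$ with $|T|\le r$. Multiplying a linear relation by a variable shows that $\cD$ is closed under taking subsets.

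Let $\delta_j$ be the fraction of $j$-element sets that lie in $\cD$, and let $F_j=2^{-m}\sum_{u\le j}\binom mu$. The number of cube edges that leave $\cD$ between levels $j$ and $j+1$ is
\[
(m-j)\tbinom mj(\delta_j-\delta_{j+1})\ge0.
\]
By the Poincar\'e inequality on the cube, these numbers add up to at least $\alpha(1-\alpha)2^m$. Also,
\[
(m-j)\tbinom mj=(j+1)\tbinom m{j+1}\le m2^m\min\{F_j,1-F_j\},
\]
which is at most $2m2^mF_j(1-F_j)$. Hence
\[
\sum_{j<m}(\delta_j-\delta_{j+1})F_j(1-F_j)\ge\frac{\alpha(1-\alpha)}{2m}.
\]
Summation by parts gives
\[
2^{-m}\rho-(1-\alpha)R=\sum_{j<m}(\delta_j-\delta_{j+1})\big(\min\{F_j,R\}-F_jR\big).
\]
The lemma follows because $\min\{F,R\}-FR\ge R(1-R)F(1-F)$. \hfill$\square$

\section{Proofs of Lemmas~\ref{lem:cut} and~\ref{lem:conc}}
\label{app:cut}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Condition on the inputs. Call a position a \emph{defect} if the inputs differ there or a block of either version starts there. There are at most $a$ defects.

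We run the two FSCs together. Where the inputs differ, they move independently. Where the inputs and states agree, they move identically. Otherwise we start an \emph{attempt}, in which they move independently for $L_0$ steps. An attempt is abandoned if it meets a defect or the end of the word.

By indecomposability, an attempt that is not abandoned ends in equal states with conditional probability at least some fixed $\delta>0$. Between consecutive defects, at most one attempt succeeds and at most one is abandoned. So the number of attempts is dominated by $a$ plus a sum of $a$ independent geometric variables.

The outputs can differ only at a defect, during an attempt, or at a smoothed position. The number of smoothed positions is a sum of independent indicators with mean at most $a$. Therefore $\E e^{d_H(Y,Y')/K}\le e^{a}$ for a large enough $K$, which gives~\eqref{eq:cut1}.

Both $\mu$ and $\mu'$ are $\lambda_N$-regular. By Markov's inequality, $\mu'(Y)\le e^t\mu(Y)$ except with probability $e^{-t}$. In that case,
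\[
\log\mu(Y)\ge\log\mu'(Y')-t-\lambda_Nd_H(Y,Y').
\]
The same holds with the roles exchanged, and this proves~\eqref{eq:cut2}. For the last claim, apply~\eqref{eq:cut2} twice: once conditioning on $(X,X')$, and once without conditioning.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:conc}]
Reveal the pairs (output, next state) one at a time. By the coupling above, the futures of any two states can be coupled at expected Hamming distance at most $K$. So the Doob martingale of $F$ has increments bounded by $K\lambda_\ell$, and Azuma's inequality gives~\eqref{eq:conc}.

Now take $u=\sqrt\ell\log^2\ell$. Deviations of at most $u$ contribute at most $u\,\E|F-\E F|\le2u\,\E|F|$ to the variance. By~\eqref{eq:conc}, larger deviations contribute at most $K$.
\end{proof}

\section{Proof of Lemma~\ref{lem:scales}}
\label{app:scales}

\paragraph*{Step 1: Parts (a) and (b)}
Let $x=(x',x'')$ have length $2\ell$, and let $Q'$ be $\lambda_\ell$-regular. Lemma~\ref{lem:cut} gives
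\begin{multline}\label{eq:split}
D\big(W_{2\ell}(\cdot|x)\|Q'\otimes Q'\big)=D\big(W_\ell(\cdot|x')\|Q'\big)\\
+D\big(W_\ell(\cdot|x'')\|Q'\big)+O(\log\ell).
\end{multline}
Taking $Q'=Q_\ell^*$ shows that $C_{2\ell}\le2C_\ell+K\log\ell$. Conversely, take two independent optimal inputs of length $\ell$, close them, and concatenate them. Lemma~\ref{lem:cut} then gives $C_{2\ell}\ge2C_\ell-K\log\ell$.

The sum of $(\log j)/j$ over dyadic $j\ge\ell$ is at most $K(\log\ell)/\ell$. This proves (a). Applying~\eqref{eq:split} at every scale from $\ell$ to $L/2$ proves (b).

\paragraph*{Step 2: One doubling}
Fix a dyadic $j$ and $x=(x',x'')\in\cA_{2j}$. Use Lemma~\ref{lem:cut} to couple $Y\sim W_{2j}(\cdot|x)$ with independent $Y'\sim W_j(\cdot|x')$ and $Y''\sim W_j(\cdot|x'')$. Put
\[
F(y)=\log\frac{2Q_{2j}(y)}{(Q_j\otimes Q_j)(y)}.
\]
By~\eqref{eq:ref}, $F\ge0$. It is also $2\lambda_{2j}$-Lipschitz. By Lemma~\ref{lem:cut},
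\begin{multline*}
\log\frac{W_{2j}(Y|x)}{Q_{2j}(Y)}=\log\frac{W_j(Y'|x')}{Q_j(Y')}\\
+\log\frac{W_j(Y''|x'')}{Q_j(Y'')}-F(Y)+\Delta,
\end{multline*}
where $\|\Delta\|_2\le K\log j$. Taking means gives
\begin{equation}\label{eq:mean}
0\le\E F=d_j(x')+d_j(x'')-d_{2j}(x)+O(\log j).
\end{equation}
Next we take standard deviations. Since $\E|F|=\E F$, the bound~\eqref{eq:var} gives
\begin{multline}\label{eq:sd}
\Big(\sqrt{v_{2j}(x)}-\sqrt{v_j(x')+v_j(x'')}\Big)^2\\
\le K\sqrt j\,(\log^2j)\,\E F+K\log^2j .
\end{multline}

\paragraph*{Step 3: Part (c)}
For dyadic $\ell\le j\le L$, put
\[
\bar d_j=\E_{P^j}d_j/j,\qquad\bar v_j=\E_{P^j}v_j/j.
\]
Averaging~\eqref{eq:mean} over $x\sim P^{2j}$ gives $\bar d_{2j}\le\bar d_j+K(\log j)/j$. Summing this over the larger scales,
\[
\bar d_{2j}\ge\bar d_L-K\frac{\log j}j\ge C-\frac\Gamma L-K\frac{\log j}j.
\]
On the other hand, $\bar d_j\le C+K(\log j)/j$ by~\eqref{eq:dmax} and (a). So the average of $\E F$ over $x\sim P^{2j}$ is at most $2j\Gamma/L+K\log j$. By~\eqref{eq:sd} and the triangle inequality in $L^2(P^{2j})$,
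\[
\big(\sqrt{\bar v_{2j}}-\sqrt{\bar v_j}\big)^2\le K\sqrt j\,(\log^2j)\Big(\frac\Gamma L+\frac{\log j}j\Big).
\]
Take square roots and sum over dyadic $\ell\le j<L$. The first term sums to at most $K\sqrt\Gamma\,L^{-1/4}\log L$. The second sums to at most $K\ell^{-1/4}\log^{3/2}\ell\le K\ell^{-1/5}$.

\paragraph*{Step 4: Part (d)}
Let $P\in\cP_L$ and $H=\log(Q_P/Q_L)$. Then
\[
\E_Pd_L=I(P)+D(Q_P\|Q_L).
\]
With~\eqref{eq:dmax} and (a), this gives $\Gamma\le K\log^2L$ and $D(Q_P\|Q_L)\le K\log^2L$. Hence
\[
\E|H(Y)|\le D(Q_P\|Q_L)+2/e\le K\log^2L.
\]
By~\eqref{eq:var}, $\E\Var(H|X)\le K\sqrt L\log^4L$. Since $\iota_P=\log(W_L/Q_L)-H$, the bound on $U(P)$ follows from the triangle inequality.

Finally, $d_L-LC$ is at most $K\log L$ everywhere and has mean at least $-K\log^2L$. So its mean absolute value is at most $K\log^2L$. The last claim follows from $\E[\iota_P|X]=d_L(X)-\E[H|X]$. \hfill$\square$

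\section{Proof of Lemma~\ref{lem:input}}
\label{app:input}

\paragraph*{Step 1: The limits exist}
Let $P\in\cP_L$. The quantity $I(P)$ is at most $\E_PD(W_L(\cdot|X)\|Q)$ for every $Q$. So Lemma~\ref{lem:scales}(a,b) gives
\[
I(P^\ell)\ge C_\ell-K\log\ell-K\ell(\log^2L)/L.
\]
Thus $P^\ell\in\cP_\ell$ if $\ell$ is large and $L$ is large in terms of $\ell$. Parts (c) and (d) now give, uniformly in $P$ as $L\to\infty$,
\[
\big|\sqrt{U(P)}-\sqrt{U(P^\ell)}\big|\le K\ell^{-1/5}+o(1).
\]
Therefore, for all large $\ell$,
\begin{align*}
\liminf_L\sqrt{V_L^-}&\ge\sqrt{V_\ell^-}-K\ell^{-1/5},\\
\limsup_L\sqrt{V_L^+}&\le\sqrt{V_\ell^+}+K\ell^{-1/5}.
\end{align*}
The second line shows that both sequences are bounded. Letting $\ell\to\infty$ shows that both converge.

\paragraph*{Step 2: The standard partition}
Given a large integer $\ell$, let $L$ be the largest dyadic number with $L\le\ell^{2/3}$. Set aside a \emph{final block} with length in $[\ell_*,2\ell_*)$, so that the rest is a multiple of $\ell_*$. Split the rest into as many \emph{main blocks} of length $L$ as possible. Split what remains into \emph{tail blocks} of distinct dyadic lengths. There are $O(\ell^{1/3})$ blocks in all, and the tail blocks have total length less than $L$.

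\paragraph*{Step 3: The input law}
Draw the blocks independently. On main blocks, use a law in $\cP_L$ that attains $V_L^-$ or $V_L^+$, according to the choice of $V$. On tail blocks, use capacity-achieving laws. On the final block, use a fixed word. Close each block, and let $P_\ell^\star$ be the law of the concatenation.

By Lemma~\ref{lem:cut}, its information density is within $K\ell^{1/3}\log\ell$, in $L^2$, of the sum of the independent information densities $\iota^{(j)}$ of the blocks before closing. Put
\[
\xi=\sum_j\big(\iota^{(j)}-\E[\iota^{(j)}|X^{(j)}]\big).
\]
By Lemma~\ref{lem:scales}(d), the conditional means add up to $\ell C$, with an $L^1$ error of at most $K\ell^{1/3}\log^2\ell$.

By~\eqref{eq:conc}, each summand of $\xi$ has third absolute moment at most $KL^{3/2}\log^3L$. The tail blocks contribute variance at most $KL\log^2L=o(\ell)$, and the main blocks contribute $\ell(V+o(1))$. This proves (a) and (b).

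\paragraph*{Step 4: Nearby laws}
Couple a nearby law with $P_\ell^\star$ so that inputs and outputs agree except with probability $e^{-\sqrt\ell}$. Where they agree, the information densities differ by the log-ratio of the two output laws. By Markov's inequality, this exceeds $t$ in absolute value with probability at most $2e^{-t}$. Elsewhere, each density is bounded by $\ell\lambda_\ell$. So the two densities differ by at most $K$ in $L^1$. \hfill$\square$

\section{Proof of Theorem~\ref{thm:disp}}
\label{app:disp}

The limits exist by Lemmas~\ref{lem:scales} and~\ref{lem:input}.

\paragraph*{Step 1: Achievability}
Take $P_N^\star$ with $V=V_\epsilon$. By Lemma~\ref{lem:input} and Lyapunov's theorem, its information density satisfies $(\iota-NC)/\sqrt N\Rightarrow\sqrt{V_\epsilon}\,G$. Now~\eqref{eq:shannon} with $t=\log N$ gives the lower bound on $M^*$.

\paragraph*{Step 2: A reference output for the converse}
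Fix a large dyadic $\ell$, and use the standard partition of $N$. Let it have $n$ main blocks of length $L$. For $x\in\cA_N$, let $P_x$ be the empirical law of the main blocks, and call $T=P_x^\ell$ the \emph{type} of $x$. There are at most $(N+1)^{|\cX|^\ell}$ types.

Let $Q^\circ$ be the product of the references~\eqref{eq:ref} on the main and tail blocks and the uniform law on the final block. Let $Q^T$ be the same product, except that on each main block $Q_L$ is replaced by $L/\ell$ independent copies of the output law of $T$ on $W_\ell$. Let $Q$ be the uniform mixture of $Q^\circ$ and all the $Q^T$.

Consider a code of size $M$ and error probability at most $\epsilon$. By~\eqref{eq:vh} with $t=\log N$, it has a codeword $x$ with
\[
\Pr\Big(\log\frac{W_N(Y|x)}{Q(Y)}\le\log M-\log N\Big)\le\epsilon+\frac2N.
\]
Let $T$ be the type of $x$, and let $Q'$ be either $Q^\circ$ or $Q^T$. Replacing $Q$ by $Q'$ can lower the log-ratio by at most $O(\log N)$, for fixed $\ell$.

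Next, cut the channel along the partition. By Lemma~\ref{lem:cut}, $\log(W_N/Q')$ is within $KN^{1/3}\log N$, in $L^2$, of a sum $S$ of independent block terms. So, for either choice of $Q'$,
\begin{equation}\label{eq:quantile}
\Pr(S\le\log M-N^{0.4})\le\epsilon+o(1).
\end{equation}
By~\eqref{eq:conc}, $\Var S\le KN\log^2N$. The terms from the tail and final blocks have total variance $o(N)$. By~\eqref{eq:dmax}, their total mean is at most $(N-nL)C+K\log^2N$.

Passing to a subsequence, we may assume that one of the following three cases holds for all $N$.

\paragraph*{Step 3: The type is not in $\cP_\ell$}
Take $Q'=Q^T$. By Lemma~\ref{lem:scales}(a,b), the main blocks contribute at most
\[
nL\big(C-(\log^2\ell-K\log\ell)/\ell\big)
\]
to $\E S$. Since $\ell$ is large, $\E S\le NC-\Omega(N)$. Then~\eqref{eq:quantile} and Chebyshev's inequality give $\log M\le NC-\Omega(N)$.

\paragraph*{Step 4: The mean is far below capacity}
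Suppose that $n(LC-\E_{P_x}d_L)>N^{0.6}$, and take $Q'=Q^\circ$. Chebyshev's inequality gives $\log M\le NC-\frac12N^{0.6}$ for large $N$.

\paragraph*{Step 5: The remaining case}
Now $T\in\cP_\ell$, and the gap of $P_x$ in Lemma~\ref{lem:scales}(c) satisfies
\[
\Gamma\le N^{0.6}/n=o(\sqrt L/\log^2L).
\]
Take $Q'=Q^\circ$. Apply part (c) to $P_x$, and part (d) to $T$ at length $\ell$. This gives
\[
\big|\sqrt{\Var(S)/N}-\sqrt{U(T)}\big|\le K\ell^{-1/5}+o(1).
\]
Along a further subsequence, $\Var(S)/N\to\sigma^2$, where
\[
\sqrt{V_\ell^-}-K\ell^{-1/5}\le\sigma\le\sqrt{V_\ell^+}+K\ell^{-1/5}.
\]
By~\eqref{eq:dmax}, $\E S\le NC+KN^{1/3}\log N$. By~\eqref{eq:conc}, the centered third moments add up to $O(N^{4/3}\log^3N)$. Lyapunov's theorem and~\eqref{eq:quantile} therefore give
\[
\log M\le NC+\sigma\sqrt N\,\Phi^{-1}(\epsilon)+o(\sqrt N).
\]
Use the lower bound on $\sigma$ if $\epsilon<1/2$ and the upper bound otherwise. Letting $\ell\to\infty$ completes the proof. \hfill$\square$

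\section{Proof of Theorem~\ref{thm:transfer}}
\label{app:transfer}

The scrambled blocks $U_j=M_jc_j+z_j$ are independent and uniform, so $X\sim P^{\otimes n}$. Averaging~\eqref{eq:vh} over the scramblers gives the lower bound. We turn to the upper bound.

\paragraph*{Step 1: A union bound over supports}
For a set $A$ of blocks, let $W_N(y|x_A)$ be the output law when the blocks outside $A$ are drawn independently from $P$. Put
\[
i_A=\log\frac{W_N(Y|X)}{W_N(Y|X_{A^c})}.
\]
For the full set of blocks, $i_A=i$. Let $e^{k(A)}$ be the number of codewords supported on $A$. Write $a(A)=\min\{|A|,n-|A|\}$. Since $(\log2)/4>1/6$, Lemma~\ref{lem:rm} gives
\begin{equation}\label{eq:kA}
k(A)\le|A|k/n-8\beta\,a(A).
\end{equation}

Consider a codeword that differs from the transmitted one on exactly the blocks in $A$. Given $(U,Y)$, its scrambled blocks in $A$ are independent and uniform on $\F_2^b\setminus\{U_j\}$. Its other blocks equal $U_j$. By Markov's inequality, the conditional probability that it is at least as likely as the transmitted word is at most
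\[
(1-2^{-b})^{-n}e^{-i_A}\le2e^{-i_A}.
\]
Suppose that $i>k+\log N$ and that, for all nonempty proper sets $A$,
\begin{equation}\label{eq:goal}
i_A\ge k(A)+3a(A)\log N .
\end{equation}
Since $n\le N$, the conditional error probability is then at most
\[
\frac2N+4\sum_{a\ge1}n^aN^{-3a}=o(1).
\]
It remains to show that, outside an event of probability $o(1)$, the inequality $i>k$ implies~\eqref{eq:goal}.

\paragraph*{Step 2: Localization}
Let $\iota_j=\log\frac{W_\ell(Y_j|X_j)}{Q_P(Y_j)}$, evaluated on the actual input and output in block $j$. We claim that, with probability $1-o(1)$, the following hold for all $j$ and all nonempty $A$:
\begin{align}
|\iota_j-\E\iota|&\le2\beta,\label{eq:g1}\\
\Big|i_A-\sum_{j\in A}\iota_j\Big|&\le\beta|A|/2,\label{eq:g2}\\
\Big|i-i_{A^c}-\sum_{j\in A}\iota_j\Big|&\le\beta|A|/2.\label{eq:g3}
\end{align}

Fix $A$, and cut the channel at both ends of each block in $A$. This cut version has at most $2|A|+1$ blocks. For it, the analogues of $i_A$ and of
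\[
i-i_{A^c}=\log\frac{W_N(Y|X_A)}{W_N(Y|X_\emptyset)}
\]
both equal $\sum_{j\in A}\iota_j$ exactly, because all other factors cancel.

Couple the two channels by Lemma~\ref{lem:cut} with $t=3|A|\log N$. Apply~\eqref{eq:cut2} four times, conditioning on $X$, on $X_{A^c}$, on $X_A$, and on nothing. Then use~\eqref{eq:cut1} and regularity to move $\sum_{j\in A}\iota_j$ back to the actual output. The left sides of~\eqref{eq:g2} and~\eqref{eq:g3} are thus $O(|A|m^2)$, except with probability $O(N^{-3|A|})$. Since $\beta=\Omega(m^3)$, a union bound over $A$ proves~\eqref{eq:g2} and~\eqref{eq:g3}.

For $A=\{j\}$, the same coupling places $\iota_j$ within $O(m^2)$ of a copy of $\iota$, except with probability $O(N^{-3})$. Together with~\eqref{eq:hyp}, this proves~\eqref{eq:g1}.

\paragraph*{Step 3: Verifying~\eqref{eq:goal}}
For large $m$, we have $3\log N\le\beta/2$. If $\E\iota>k/n+3\beta$, then~\eqref{eq:g1} and~\eqref{eq:g2} give $i_A\ge|A|(k/n+\beta/2)$. With~\eqref{eq:kA}, this implies~\eqref{eq:goal}.

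Otherwise,~\eqref{eq:hyp} and~\eqref{eq:g1} give $|\iota_j-k/n|\le5\beta$ for all $j$. If $|A|\le n/2$, use~\eqref{eq:g2}. If $|A|>n/2$, use~\eqref{eq:g3} for the set $A^c$, together with $i>k$. In both cases,
\[
i_A\ge|A|k/n-6\beta\,a(A),
\]
and~\eqref{eq:goal} again follows from~\eqref{eq:kA}. \hfill$\square$

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:short}}
\label{app:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose the integer $\ell$ so that $N=n\ell$ satisfies $k=NC+\tau\sqrt N+O(n)$. Then $N=\Theta(2^m)$, and both $b$ and $\ell$ are $\Theta(N^{4/5})$. Moreover,
\[
(b\log2)/\ell\to C/R>\log|\cX|.
\]
Rounding the probabilities of $P^\star_\ell$ to multiples of $2^{-b}$ therefore gives a shaper whose law is within $|\cX|^\ell2^{-b}=e^{-\Omega(\ell)}$ of $P^\star_\ell$. So Lemma~\ref{lem:input} applies to $\iota$.

It gives $\E\iota=k/n+o(\beta)$ and $\E|\iota-\E\iota|=O(\sqrt\ell)$. By Markov's inequality,
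\[
n\Pr(|\iota-\E\iota|>\beta)=O(nm/\sqrt\ell)\to0.
\]
Thus~\eqref{eq:hyp} holds.

By Lemma~\ref{lem:cut}, $i$ is within $Kn\log N$, in $L^2$, of a sum of $n$ independent copies of $\iota$. The terms $\eta$ of these copies add up to
\[
O(n\ell^{1/3}\log^2\ell)=o(\sqrt N)
\]
in $L^1$. The third moments in the terms $\xi$ add up to $O(N\ell^{1/3}\log^3\ell)=o(N^{3/2})$. Hence $(i-NC)/\sqrt N\Rightarrow\sqrt VG$, and Theorem~\ref{thm:transfer} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
By Lemma~\ref{lem:cut}, $\iota_{2\ell}$ is within $K\log\ell$, in $L^2$, of a sum of two independent copies of $\iota_\ell$. Summing over dyadic scales shows that both limits exist and that
\[
\E\iota_\ell=\ell C_\sym+O(\log\ell).
\]

The same lemma shows that changing one input changes $\E[\iota_\ell|X]$ by at most $K\log\ell$. McDiarmid's inequality and~\eqref{eq:conc} then give
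\begin{equation}\label{eq:subg}
\Pr(|\iota_\ell-\E\iota_\ell|>u)\le4e^{-u^2/(K\ell\log^2\ell)}.
\end{equation}
Cut the transmission into blocks of length $2^{\lfloor2m/3\rfloor}$. Lemma~\ref{lem:cut},~\eqref{eq:subg}, and Lyapunov's theorem give
\[
(i-NC_\sym)/\sqrt N\Rightarrow\sqrt{V_\sym}\,G.
\]

If $\tau=\infty$, the lower bound in Theorem~\ref{thm:transfer} gives the claim. Otherwise, $k/n\le bC_\sym+O(b/\sqrt N)$, so the first condition in~\eqref{eq:hyp} holds for large $m$. Since $b\ge m^4$, the bound~\eqref{eq:subg} gives
\[
\Pr(|\iota_b-\E\iota_b|>\beta)\le e^{-\Omega(m^2/\log^2m)}=o(1/N).
\]
So the second condition holds too, and Theorem~\ref{thm:transfer} applies.
\end{proof}

\begin{thebibliography}{99}
\bibitem{PKCR} H.~D. Pfister, N.~Kashyap, J.-F. Chamberland, and G.~Reeves, ``Reed--Muller codes achieve the symmetric capacity on finite-state channels,'' arXiv:2604.15295, 2026.
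\bibitem{Strassen} V.~Strassen, ``Asymptotische Absch\"atzungen in Shannons Informationstheorie,'' in \emph{Trans. 3rd Prague Conf. Inf. Theory}, 1962.
\bibitem{BBT} D.~Blackwell, L.~Breiman, and A.~J. Thomasian, ``Proof of Shannon's transmission theorem for finite-state indecomposable channels,'' \emph{Ann. Math. Statist.}, vol.~29, 1958.
\bibitem{Gallager} R.~G. Gallager, \emph{Information Theory and Reliable Communication}. Wiley, 1968.
\bibitem{Hayashi} M.~Hayashi, ``Information spectrum approach to second-order coding rate in channel coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, 2009.
\bibitem{PPV} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, 2010.
\bibitem{PPVGE} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Dispersion of the Gilbert--Elliott channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.
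\bibitem{HW} M.~Hayashi and S.~Watanabe, ``Finite-length analyses for source and channel coding on Markov chains,'' \emph{Entropy}, vol.~22, 2020.
\bibitem{TT} M.~Tomamichel and V.~Y.~F. Tan, ``Second-order coding rates for channels with state,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014.
\bibitem{Han} G.~Han, ``Limit theorems in hidden Markov models,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.
\bibitem{KKMPSU} S.~Kudekar, S.~Kumar, M.~Mondelli, H.~D. Pfister, E.~\c{S}a\c{s}o\u{g}lu, and R.~Urbanke, ``Reed--Muller codes achieve capacity on erasure channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.
\bibitem{RP} G.~Reeves and H.~D. Pfister, ``Reed--Muller codes on BMS channels achieve vanishing bit-error probability for all rates below capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, 2024.
\bibitem{AS} E.~Abbe and C.~Sandon, ``A proof that Reed--Muller codes achieve Shannon capacity on symmetric channels,'' in \emph{Proc. FOCS}, 2023.
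\bibitem{HKOPU} H.~Hassani, S.~Kudekar, O.~Ordentlich, Y.~Polyanskiy, and R.~Urbanke, ``Almost optimal scaling of Reed--Muller codes on BEC and BSC channels,'' in \emph{Proc. ISIT}, 2018.
\bibitem{RK} V.~A. Rameshwar and N.~Kashyap, ``Coding schemes based on Reed--Muller codes for $(d,\infty)$-RLL input-constrained channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, 2023.
\bibitem{Thommesen} C.~Thommesen, ``The existence of binary linear concatenated codes with Reed--Solomon outer codes which asymptotically meet the Gilbert--Varshamov bound,'' \emph{IEEE Trans. Inf. Theory}, vol.~29, 1983.
\bibitem{Wei} V.~K. Wei, ``Generalized Hamming weights for linear codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~37, 1991.
\bibitem{KS} P.~Keevash and B.~Sudakov, ``Set systems with restricted cross-intersections and the minimum rank of inclusion matrices,'' \emph{SIAM J. Discrete Math.}, vol.~18, 2005.
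\bibitem{KR} L.~Kontorovich and K.~Ramanan, ``Concentration inequalities for dependent random variables via the martingale method,'' \emph{Ann. Probab.}, vol.~36, 2008.
\bibitem{VH} S.~Verd\'u and T.~S. Han, ``A general formula for channel capacity,'' \emph{IEEE Trans. Inf. Theory}, vol.~40, 1994.
\bibitem{HN} M.~Hayashi and H.~Nagaoka, ``General formulas for capacity of classical-quantum channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, 2003.
\bibitem{BKW} A.~Blum, A.~Kalai, and H.~Wasserman, ``Noise-tolerant learning, the parity problem, and the statistical query model,'' \emph{J. ACM}, vol.~50, 2003.
\end{thebibliography}

\end{document}
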